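\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gs}{\bar{\mathcal{G}}_*}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\mout}{\mathrm{out}}
\newcommand{\mi}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large deviations for marked sparse random graphs\\ with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
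\maketitle

\begin{abstract}
We study the empirical neighborhood distribution of a random graph, or uniform hypergraph, whose edges are independent and have arbitrary probabilities, with independent marks in Polish spaces. We prove that its large deviations are described by an entropy functional of Bethe type if and only if the probabilities satisfy two elementary conditions, tightness and diffuseness. No symmetry or limiting kernel is assumed. As an application, we show that a model with the right number of edges has the Erd\H{o}s-R\'enyi rate function if and only if its edge probabilities are asymptotically constant in the cut norm. We also obtain large deviation principles for all sequences converging in the cut metric to an integrable kernel, for percolation on the hypercube, and for Linial-Meshulam complexes.

\medskip\noindent
\emph{Keywords and phrases:} large deviations, local topology, sparse random graphs, percolation, entropy method.

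\noindent MSC 2010: 60F10, 05C80.
\end{abstract}

\section{Introduction}

A sparse network is often studied through what a typical vertex sees around itself. For a marked graph $G$ with $n$ vertices, this information is collected in the empirical neighborhood distribution
\[
U(G)=\frac1n\sum_{v}\delta_{[G(v),v]},
\]
where $[G(v),v]$ is the marked component of $v$, rooted at $v$. Baldasso, Oliveira, Pereira and Reis \cite[Theorem 1.2]{bopr} proved that $U(G)$ satisfies a large deviation principle, with a good rate function $\bar I^{\rm ER}_d$, when $G$ is the Erd\H{o}s-R\'enyi graph $G(n,d/n)$ with i.i.d.\ marks in Polish spaces. Their proof and its later extensions start from an enumeration of the graphs with given local statistics. The enumeration is possible because the vertices fall into boundedly many exchangeable classes.

Many models have no such classes. Take any $D$-regular graph and keep each edge with probability $d/D$. If $D\to\infty$, the local limit is the Poisson Galton-Watson tree, whether the host is a complete graph, an expander or a hypercube. Do the large deviations depend on the host, and how are they computed? We answer these questions for general models with independent edges.

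\bigskip
\noindent\textbf{Main results.}
Fix $r\ge2$ and Polish spaces $\Theta$ and $\Xi$. By a graph we mean an $r$-uniform hypergraph, so $r=2$ is the ordinary case. An \emph{array} $P$ consists of a set $V$ of $n$ vertices, a number $p_e\in[0,1]$ for each $r$-subset $e$ of $V$, and laws $\nu_i\in\cP(\Theta)$ and $\chi_e\in\cP(\Xi^e)$. The graph $G(P)$ contains $e$ with probability $p_e$. Vertex $i$ receives a mark with law $\nu_i$, and an edge $e$ receives one mark for each of its vertices, with joint law $\chi_e$. All these choices are independent. The marks are \emph{i.i.d.} if $\nu_i=\nu$ and $\chi_e=\chi$ for a fixed $\nu$ and a fixed exchangeable $\chi$. Put
\[
|P|=\sum_e p_e,\qquad d_i=\sum_{e\ni i}p_e,\qquad p_{ij}=\sum_{e\ni i,j}p_e\quad(i\neq j).
\]
A superscript $L$ refers to the array $P^L$ obtained by setting $p_e=0$ whenever $e$ contains a vertex with $d_i>L$.

Sequences $(P_n)$ are indexed by the number of vertices, which may tend to infinity along any sequence and is always the speed of the large deviations. Throughout, the laws $\nu_i$ and the one-coordinate marginals of the $\chi_e$ that occur in a sequence are assumed to form tight families. We call $(P_n)$ \emph{admissible} if
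\begin{align}
&\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\sum_i\min\{1,d_i-d_i^L\}=0,\tag{T}\label{T}\\
&\lim_{n\to\infty}\frac1n\sum_{i\ne j}(p^L_{ij})^2=0\quad\text{for every }L.\tag{D}\label{D}
\end{align}
The tightness condition \eqref{T} holds when the expected degrees are \emph{uniformly integrable}, that is, when $\lim_L\limsup_n n^{-1}\sum_id_i\mathbf 1_{\{d_i>L\}}=0$. It also allows the mean degree to diverge. The diffuseness condition \eqref{D} holds when $\max p_{ij}\to0$, however slowly.

In Section~\ref{s:prep} we attach to each array a functional $I_P$ on the space $\cP(\Gs)$ of laws of rooted marked graphs. It is the least entropic cost of choosing a local law for each vertex and an intensity for each edge in a mutually consistent way. For a bounded function $F$ on $\cP(\Gs)$, write
\[
\Lambda(P,F)=\frac1n\log\E\exp\big(nF(U(G(P)))\big).
\]

\begin{theorem}\label{t:main}
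A sequence $(P_n)$ is admissible if and only if $U(G(P_n))$ is exponentially tight and, for every bounded Lipschitz $F$,
\begin{equation}\label{e:main}
\Lambda(P_n,F)=\sup_\mu\big\{F(\mu)-I_{P_n}(\mu)\big\}+o(1).
\end{equation}
In this case, $U(G(P_n))$ satisfies a large deviation principle with good rate function $I$ if and only if, for every $\mu$,
\begin{equation}\label{e:gamma}
I(\mu)=\lim_{\delta\to0}\liminf_{n\to\infty}\inf_{B(\mu,\delta)}I_{P_n}=\lim_{\delta\to0}\limsup_{n\to\infty}\inf_{B(\mu,\delta)}I_{P_n}.
\end{equation}
\end{theorem}

The next result determines the exact scope of the theorem of \cite{bopr}. When $r=2$ we view $P$ as a symmetric matrix with zero diagonal. For an $n\times n$ matrix $A$, let $\|A\|_\square=n^{-1}\max_{S,S'}|\sum_{i\in S,j\in S'}A_{ij}|$.

\begin{theorem}\label{t:univ}
Let $r=2$, let the marks be i.i.d., and suppose that $|P_n|/n\to d/2>0$. Then $U(G(P_n))$ satisfies a large deviation principle with rate function $\bar I_d^{\rm ER}$ if and only if $\|P_n-d/n\|_\square\to0$.
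\end{theorem}

By the expander mixing lemma, the condition holds for percolation with parameter $d/D$ on $D$-regular graphs whose nontrivial eigenvalues are $o(D)$. Here $D$ may diverge arbitrarily slowly. The condition fails for the hypercube, which has a large deviation principle of its own.

\begin{theorem}\label{t:ex}
With i.i.d.\ marks, $U(G(P))$ satisfies a large deviation principle, with the good rate function \eqref{e:gamma}, in each of the following models.
\begin{enumerate}[(i)]
\item $r=2$, and the step functions of the matrices $nP_n$ converge in the cut metric to an integrable kernel on $[0,1]^2$.
\item Bond percolation with parameter $d/m$ on $\{0,1\}^m$, as $m\to\infty$. If $P_m$ denotes this array, the rate function is the lower semicontinuous envelope of $\inf_{m\ge d}I_{P_m}$.
\item The Linial-Meshulam complex, as $m\to\infty$. The vertices are the $(r-1)$-subsets of $[m]$, and the boundary of each $r$-subset is an edge with probability $c/m$.
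\end{enumerate}
\end{theorem}

\subsection{Proof overview}

\noindent\textbf{Discrete marks.}
Label each half-edge by a finite description of what lies on its two sides. The local statistics become statistics of labeled degrees, and a graph with given labeled degrees is a matching of half-edges. We cannot enumerate these matchings, so we compare them with a random greedy matching process. For the upper bound, the process serves as a code for a matching revealed in random order. The code is efficient after we condition on a small random set of vertices, which makes the degrees along a typical edge almost independent. For the lower bound we run the process and compute its entropy.

\medskip
\noindent\textbf{General Polish spaces.}
The resulting variational problem is unchanged when each vertex is replaced by $N$ twins. This turns $G(P)$ into a block model with $n$ blocks, whose rate function as $N\to\infty$ we identify with $I_P$. An exponential approximation, valid for all admissible sequences, then gives \eqref{e:main}.

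\subsection{Related works}

Doku-Amponsah and M\"orters \cite{dm} treated neighborhoods of depth one in colored graphs. Bordenave and Caputo \cite{bc} obtained the large deviation principle in the local topology for unmarked graphs, and Delgosha and Anantharam \cite{da} extended their entropy to finite mark spaces. After \cite{bopr}, relative entropy formulas for the rate function were found by Ramanan and Yasodharan \cite{ry} and by Bordenave, Guionnet and Male \cite{bgm}, and prescribed degrees were considered in \cite{bpr}. The most recent work we know is that of Chen, Ramanan and Yasodharan \cite{cry}. It covers block models with a fixed number of types and Polish marks, at depth one, and it reports a result at all depths for finite marks. For their models these papers give closed formulas, whereas ours is variational. We do not treat ensembles with prescribed degrees or a prescribed number of edges.

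For typical behavior, see \cite{bjr} for convergence in the cut metric, \cite{dkl} for percolation on regular graphs and \cite{lp} for random complexes.

Several of our tools have known ancestors. The labels are a variant of the edge types of \cite{bc,da}, and our functional has the form of the one in \cite{dm}. Revealing a matching in random order goes back to Radhakrishnan \cite{rad}. Cuckler and Kahn \cite{ck} combined such entropy bounds with a random process to count perfect matchings and Hamilton cycles; see \cite{luria,lee} for hypergraphs and \cite{spencer} for greedy packing. Decorrelation by conditioning on a random set is the pinning method of \cite{mont,rt}. Condition \eqref{D} parallels the mean-field condition of Basak and Mukherjee \cite{bm}, and the passage to twins is close in spirit to Vontobel's description of the Bethe approximation by covers \cite{von}.

\section{Notation}

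We write $H$ for entropy and relative entropy, and $\|\cdot\|$ for total variation distance. The symbol $\omega$ denotes a continuous nondecreasing function with $\omega(0)=0$. Like the constant $C$, it may change from line to line.

\subsection{Graphs and local weak convergence}

An \emph{incidence} is a pair $(v,e)$ with $v\in e$. Vertices carry marks $\tau(v)\in\Theta$, and incidences carry marks $\xi(v,e)\in\Xi$. For $r=2$ the incidences of an edge correspond to its orientations, and the random orientation in \cite{bopr} amounts to symmetrizing $\chi$. Two vertices are adjacent if they share an edge. A cycle of length $j\ge2$ is an alternating cyclic sequence of $j$ distinct vertices and $j$ distinct edges, with consecutive terms incident. A tree is a connected graph without cycles.

The ball $(G,o)_h$ consists of $o$ and the edges that contain a vertex at distance less than $h$ from $o$. Let $\Gs$ be the space of connected, locally finite, rooted marked graphs up to isomorphism. The distance between two elements is the infimum, capped at one, of $\delta+1/(1+h)$ over the pairs $(h,\delta)$ for which some isomorphism of the balls of radius $h$ moves each mark by at most $\delta$. This space is Polish. We equip $\cP(\Gs)$ with the bounded Lipschitz metric $\mathrm d_{\rm BL}$, which induces weak convergence.

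An exponentially tight sequence satisfies a large deviation principle as soon as $\Lambda(P_n,F)$ converges for every bounded Lipschitz $F$, and these limits determine the rate function \cite[Theorem 4.4.10]{dz}.

\subsection{Resolutions and stars}

A \emph{resolution} $\pi=(k,\mathcal A,\mathcal B)$ consists of an integer $k\ge1$ and finite Borel partitions of $\Theta$ and $\Xi$. Write $[\cdot]$ for the cell of a mark and $\{\!\{\cdot\}\!\}$ for a multiset. On the incidences of a marked graph, possibly with repeated edges, define messages by $\mout_0=*$ and
\begin{align}
\mi_j(v,e)&=\big([\xi(v,e)],\{\!\{([\xi(u,e)],\mout_j(u,e)):u\in e\setminus\{v\}\}\!\}\big),\label{e:in}\\
\mout_{j+1}(v,e)&=\begin{cases}\big([\tau(v)],\{\!\{\mi_j(v,f):f\ni v,\ f\ne e\}\!\}\big),&\deg v\le k,\\ *,&\deg v>k.\end{cases}\label{e:out}
\end{align}
Messages of a given depth $j$ take finitely many values. They can be truncated to any smaller depth, and truncation commutes with both rules. Let $\cT$ be the finite set of pairs of an outgoing and an incoming value of depth $k$. Its elements are \emph{labels}, and the \emph{canonical} label of $(v,e)$ is $(\mout_k(v,e),\mi_k(v,e))$.

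Given any labeling of the incidences, the \emph{star} of $v$ is $(x,D)\in\cS:=\mathcal A\times\N^{\cT}$, where $x=[\tau(v)]$ and $D(\ell)$ counts the incidences of $v$ with label $\ell$. A star is \emph{consistent} if its labels satisfy \eqref{e:out} for $j=k-1$, with $\mi_{k-1}$ obtained by truncation. It is \emph{partial} if it arises from a consistent star by deleting zero or more labels. The $r$ labels of an edge are \emph{compatible} if they satisfy \eqref{e:in} for $j=k$, the cells being read from the labels.

We write $U^\pi(G)$ for the empirical measure of the canonical stars of $G$, and $\mu^\pi$ for the law of the canonical star of the root under $\mu\in\cP(\Gs)$.

\begin{lemma}\label{l:prop}
Label a finite marked graph so that the labels record the correct cells, all edges are compatible and all stars are partial. Let $Z$ be the set of vertices with inconsistent stars. Then the vertices of $Z$ have degree at most $k$. The labeling is determined by the graph, the cells of its marks, $Z$ and the labels at $Z$. At most $C|Z|$ stars differ from the canonical ones, where $C=C(k,r)$.

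In particular, if $G'$ is obtained from $G$ by deleting edges that cover $z$ vertices in total, then $\|U^\pi(G)-U^\pi(G')\|\le Cz/n$.
\end{lemma}

\begin{proof}
A star of degree larger than $k$ is consistent exactly when all its outgoing messages are $*$. A partial star of such a degree inherits this property, which gives the first claim. The truncated messages obey \eqref{e:in} everywhere and \eqref{e:out} outside $Z$, so induction on $j$ gives the second. By the same induction, an outgoing message of depth $j$ at $v$ can be noncanonical only if $v$ is joined to $Z$ by a path of length less than $j$ whose vertices all have degree at most $k$. There are at most $C|Z|$ such vertices, and they have at most $C|Z|$ neighbors. For the last statement, restrict the canonical labeling of $G$ to $G'$.
\end{proof}

\section{Proof preparation}\label{s:prep}

\subsection{The models}

A sequence of arrays is \emph{regular} if $d_i\le L$ for a constant $L$ and $\kappa:=\max p_{ij}\to0$. Regular sequences are admissible. If $\hat P\le P$ entrywise, with the same mark laws, put
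\[
\eta(P,\hat P)=\frac1n\sum_i\min\{1,d_i-\hat d_i\}.
\]
For an admissible sequence and any $\eta>0$,
\begin{equation}\label{e:reg}
\text{there is a regular sequence }\hat P_n\le P_n\text{ with }\eta(P_n,\hat P_n)\le\eta\text{ for large }n.
\end{equation}
Indeed, take $P^L_n$ with $L$ large and delete the edges containing a pair with $p^L_{ij}>\kappa_n$. The deleted mass is at most $\kappa_n^{-1}\sum(p_{ij}^L)^2$, which is $o(n)$ if $\kappa_n\to0$ slowly enough.

We say that $P'$ \emph{covers} $P$ if there is a map $\varphi:V'\to V$ with fibers of equal size such that: each $e'$ with $p'_{e'}>0$ is mapped onto an $r$-set; the mark laws of $P'$ are those of the images; and
\[
\sum_{e'\ni i',\ \varphi(e')=e}p'_{e'}=p_e\qquad\text{for all }i'\in V'\text{ and }e\ni\varphi(i').
\]
The \emph{blow-up} $P^{(N)}$ is the cover on $V\times[N]$ that gives probability $p_eN^{1-r}$ to each of the $N^r$ lifts of $e$. Blowing up preserves admissibility, regularity and $\eta$. For fixed $P$, the sequence $(P^{(N)})_N$ is regular.

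\subsection{The case of discrete marks}

Fix an array $P$ and a resolution $\pi$. A \emph{port} is a pair $y=(i,\ell)\in V\times\cT$. A \emph{labeled edge} over $e$ is a set $a=\{(i,\ell_i):i\in e\}$ of ports with compatible labels. Its weight $w_a$ is $p_e$ times the $\chi_e$-probability of the cells recorded in the labels. Let $\A$ be the set of labeled edges with positive weight.

A \emph{profile} consists of laws $\rho=(\rho_i)_{i\in V}$ on consistent stars and intensities $q\in[0,\infty)^{\A}$ satisfying the balance condition
\begin{equation}\label{e:bal}
m_y:=\E_{\rho_i}D(\ell)=q_y:=\sum_{a\ni y}q_a\qquad\text{for every port }y=(i,\ell).
\end{equation}
Let $\Poi(m_i)$ be the product Poisson law on $\N^\cT$ with means $m_{(i,\ell)}$, and let $\psi(q,w)=q\log(q/w)-q\ge-w$. Regard $\nu_i$ as a law on $\mathcal A$. The \emph{cost} of the profile is
\begin{equation}\label{e:B}
B_P(\rho,q)=\frac1n\Big[\sum_iH\big(\rho_i\,\big|\,\nu_i\otimes\Poi(m_i)\big)+\sum_a\psi(q_a,w_a)+|P|\Big].
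\end{equation}
With $D!=\prod_\ell D(\ell)!$, the balance condition turns this into
\begin{equation}\label{e:B2}
nB_P(\rho,q)=A(\rho)+\sum_aq_a\Big(\log\frac{W_a}{w_a}+r-1\Big)+|P|,
\end{equation}
where
\[
A(\rho)=\sum_i\Big(\E_{\rho_i}\log\frac{D!}{\nu_i(x)}-H(\rho_i)\Big),\qquad W_a=\frac{q_a}{\prod_{y\in a}m_y}.
\]
Terms with $q_a=0$ are omitted. Writing $\bar\rho=n^{-1}\sum_i\rho_i$, define for $\sigma\in\cP(\cS)$
\[
J^\pi_P(\sigma)=\inf\{B_P(\rho,q):(\rho,q)\text{ is a profile with }\bar\rho=\sigma\}.
\]
Below, $\Phi$ is a bounded function on $\cP(\cS)$ that is Lipschitz in total variation, and
\[
\Lambda^\pi(P,\Phi)=\frac1n\log\E\exp\big(n\Phi(U^\pi(G(P)))\big).
\]

\begin{proposition}\label{p:disc}
For every regular sequence, $\Lambda^\pi(P_n,\Phi)=\sup_\sigma\{\Phi(\sigma)-J^\pi_{P_n}(\sigma)\}+o(1)$.
\end{proposition}

This is proved in Section~\ref{s:disc}.

\begin{lemma}\label{l:cover}
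The function $J_P^\pi$ is lower semicontinuous. If $P'$ covers $P$, then $J^\pi_{P'}\le J^\pi_P$, with equality when $P'=P^{(N)}$.
\end{lemma}

\begin{proof}
Along a sequence of profiles of bounded cost, $q$ and hence $m$ are bounded, and so are the relative entropies in \eqref{e:B}. By the entropy inequality, $D$ is uniformly integrable under the $\rho_i$. A subsequence therefore converges to a profile, and \eqref{e:B} is lower semicontinuous along it.

A profile for $P$ lifts to the cover by $\rho'_{i'}=\rho_{\varphi(i')}$ and $q'_{a'}=q_ap'_{e'}/p_e$, with the same cost and the same average. Conversely, given a profile for $P^{(N)}$, let $\rho_i$ be the average of $\rho'$ over the fiber of $i$, and let $q_a=N^{-1}\sum_{a'}q'_{a'}$, summing over the lifts of $a$. This is a profile for $P$, and $A(\rho')\ge NA(\rho)$ by convexity. Since $\sum_{a'}w'_{a'}\prod_{y'\in a'}m'_{y'}=Nw_a\prod_{y\in a}m_y$, the log-sum inequality gives
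\[
\sum_{a'}q'_{a'}\log(W'_{a'}/w'_{a'})\ge Nq_a\log(W_a/w_a).
\]
By \eqref{e:B2} the cost has not increased.
\end{proof}

\subsection{The rate function for the general case}

Define
\begin{equation}\label{e:I}
I_P(\mu)=\begin{cases}\sup_\pi J_P^\pi(\mu^\pi),&\text{if $\mu$ is supported on trees},\\+\infty,&\text{otherwise}.\end{cases}
\end{equation}

\begin{proposition}\label{p:block}
For every array $P$, the sequence $U(G(P^{(N)}))$ satisfies a large deviation principle with good rate function $I_P$ as $N\to\infty$.
\end{proposition}

\begin{lemma}\label{l:approx}
Let $(P_n)$ be admissible and $\eps,M>0$. There are a resolution $\pi$ and a map $g$ from $\cS$ to a finite set of marked trees such that $G=G(P_n)$ satisfies, for large $n$,
\[
\P\big(\mathrm d_{\rm BL}(U(G),g_*U^\pi(G))>\eps\big)\le \ee^{-Mn}.
\]
\end{lemma}

The measure $g_*U^\pi(G)$ lies in a fixed compact set. Hence admissible sequences are exponentially tight \cite[Lemma 3.3]{fk}, and every subsequential rate function is infinite at measures not supported on trees.

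Call two admissible sequences \emph{equivalent} if $\Lambda(P_n,F)-\Lambda(P'_n,F)\to0$ for all bounded Lipschitz $F$. The sizes of corresponding terms may differ. It suffices to check that
\begin{equation}\label{e:equiv}
\Lambda^\pi(P_n,\Phi)-\Lambda^\pi(P'_n,\Phi)\to0\qquad\text{for all $\pi$ and $\Phi$}.
\end{equation}
To see this, apply Lemma~\ref{l:approx} to the interlaced sequence and take $\Phi(\sigma)=F(g_*\sigma)$. In particular, by Lemma~\ref{l:del}, admissible sequences with the same vertices and mark laws are equivalent if $\sum_e|p_e-p'_e|=o(n)$.

\section{From discrete to general spaces}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Sufficiency.} Let $(P_n)$ be admissible and fix $F$. By Proposition~\ref{p:block} and Varadhan's lemma, we can choose $N_n$ so that $P'_n=P_n^{(N_n)}$ satisfies
\[
\Lambda(P'_n,F)-\sup(F-I_{P_n})\to0.
\]
It remains to verify \eqref{e:equiv}. Take $\hat P_n$ from \eqref{e:reg}. By Lemma~\ref{l:del}, replacing $P_n$ and $P_n'$ by $\hat P_n$ and $\hat P_n^{(N_n)}$ changes $\Lambda^\pi$ by at most $\omega(\eta)+o(1)$. For these two regular sequences, the values of $\Lambda^\pi$ differ by $o(1)$, by Proposition~\ref{p:disc} and Lemma~\ref{l:cover}. Letting $\eta\to0$ proves \eqref{e:main}.

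\medskip\noindent
\emph{The criterion \eqref{e:gamma}.} Let $F=-M\min\{1,\operatorname{dist}(\cdot,B(\mu,\delta))/\delta\}$. Then
\[
\P(U\in B(\mu,\delta))\le \ee^{n\Lambda(P_n,F)}\le\P(U\in B(\mu,2\delta))+\ee^{-Mn},
\]
and $\sup(F-I_{P_n})$ lies between $-\inf_{B(\mu,\delta)}I_{P_n}$ and $\max\{-M,-\inf_{B(\mu,2\delta)}I_{P_n}\}$. So the two limits in \eqref{e:gamma} equal the corresponding limits of $-n^{-1}\log\P(U\in B(\mu,\delta))$. Under exponential tightness, these both equal $I$ exactly when the large deviation principle holds with rate $I$ \cite[Theorems 4.1.11 and 4.1.18]{dz}.

\medskip\noindent
\emph{Necessity of \eqref{T}.} Let $Z_L$ be the set of vertices on an edge of $G(P_n)$ that contains some $j$ with $d_j>L$. Then $\P(i\in Z_L)\ge\frac12\min\{1,d_i-d_i^L\}$. By exponential tightness, for each $\eps$ there is $K$ such that, for large $n$, the expected number of vertices within distance one of a vertex of degree larger than $K$ is at most $\eps n$. Every other vertex of $Z_L$ shares an edge with some $j$ having $d_j>L$ and $\deg j\le K$. For $L\ge2K$, Chebyshev's inequality bounds the expected number of these vertices by $4rKn/L$. This gives \eqref{T}.

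\medskip\noindent
\emph{Necessity of \eqref{D}.} Take $F(\mu)=-\lambda\mu(\deg o=0)$ with $\lambda>0$, and put
\[
z=\frac1n\sum_i\ee^{-d_i},\qquad z'=\frac1n\sum_i\prod_{e\ni i}(1-p_e).
\]
Jensen's inequality gives $\Lambda(P,F)\ge-\lambda z'$. Applying \eqref{e:finner} to $P^{(N)}$ and letting $N\to\infty$ gives $\sup(F-I_P)\le-\lambda z+r\lambda^2/8$. As $\lambda$ is arbitrary, \eqref{e:main} forces $z-z'\to0$. Since $1-p\le \ee^{-p-p^2/2}$, it follows that $\sum_e(p_e^L)^2=o(n)$ for each $L$.

The remaining part of $\sum_{i\neq j}(p_{ij}^L)^2$ is $\sum_i\E Y_i$, where $Y_i$ counts the triples $(j,e,e')$ such that $j\ne i$ and $e\ne e'$ are edges of $G(P^L)$ containing $i$ and $j$. Let $F(\mu)$ be the $\mu$-probability that the root lies on a cycle of length two. Then $\sup(F-I_P)\le0$, so \eqref{e:main} and Jensen's inequality give $\sum_i\P(Y_i>0)=o(n)$. Since $\E Y_i^2\le C(L)$, the Cauchy-Schwarz inequality gives $\sum_i\E Y_i=o(n)$. \qed

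\subsection{Proof of the approximation result}

We prove Lemma~\ref{l:approx}, with $4\eps$ in place of $\eps$. Each statement about $G$ below holds outside an event of probability at most $\ee^{-(M+1)n}$, and boundedly many statements are used. Fix $h\geq1/\eps$.

\emph{First step.} For each $\eps'>0$ there is $\delta>0$ such that every set $S$ with $|S|\le\delta n$ has at most $\eps'n$ vertices within distance one. Indeed, by \eqref{e:reg} and Lemma~\ref{l:del}, there is a regular $\hat P$ such that the edges of $G$ outside $\hat G=G(\hat P)$ cover a set $Z$ of at most $\eps'n/2$ vertices. A neighbor of $S$ in $G$ belongs to $Z$ or is a neighbor of $S$ in $\hat G$, and Lemma~\ref{l:small} applies to $\hat G$. Iterating, we fix $\delta$ such that every set of at most $\delta n$ vertices has at most $\eps n$ vertices within distance $h$.

\emph{Second step.} Choose a new $\hat P$, then $k\ge h$ and compact subsets of $\Theta$ and $\Xi$, so that each of the following sets has at most $\delta n/4$ elements:
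\begin{enumerate}
\item the set $Z$;
\item the vertices of degree larger than $k$ in $\hat G$;
\item the vertices whose mark, or a mark of one of whose edges in $\hat G$, is outside the compact sets;
\item the vertices of a maximal family of edge-disjoint cycles of length at most $2h$ in $\hat G$.
\end{enumerate}
The first three bounds follow from Lemmas~\ref{l:del} and~\ref{l:small}, tightness of the mark laws and \eqref{e:tail}. For the fourth, the expected number of cycles of length $j$ is at most $n(rL)^{j-1}\kappa=o(n)$. If $\lambda$ is the expected number of cycles of length at most $2h$, then $s$ edge-disjoint ones exist with probability at most $\lambda^s/s!$. This is superexponentially small when $s$ is proportional to $n$.

Partition the compact sets into finitely many cells of diameter less than $\eps$, and use their complements as the last cells. This defines $\pi$. All but $\eps n$ vertices $v$ are at distance more than $h$ from the four sets. For such $v$, the ball $(G,v)_h$ is a tree, its vertices have degree at most $k$, and its marks lie in small cells. This tree and its cells can be read from the canonical star of $v$. Let $g$ return that tree with a fixed point of each cell as mark, and a fixed tree on all stars that do not arise in this way. Then $g$ has finite range, and its value at the star of $v$ is within $2\eps$ of $[G(v),v]$. \qed

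\subsection{Proof of Proposition~\ref{p:block}}

Choose resolutions $\pi_k=(k,\mathcal A_k,\mathcal B_k)$ whose partitions increase and separate points. There are finer Polish topologies on $\Theta$ and $\Xi$, with the same Borel sets, in which all the cells are open and closed \cite[Section 13.A]{kechris}. We work in these topologies. The Borel sets of $\Gs$ are unchanged, and each map $\mu\mapsto\mu^{\pi_k}$ is continuous.

The blow-ups form a regular sequence with finitely many mark laws, so they are exponentially tight. Every subsequence thus has a further subsequence satisfying a large deviation principle with a good rate function $I$ \cite[Lemma 4.1.23]{dz}, and $I$ is infinite at measures not supported on trees. For $\pi=\pi_k$, Varadhan's lemma, Proposition~\ref{p:disc} and Lemma~\ref{l:cover} give
\[
\sup_\mu\{\Phi(\mu^\pi)-I(\mu)\}=\sup_\sigma\{\Phi(\sigma)-J_P^\pi(\sigma)\}
\]
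for all $\Phi$. Both sides below are lower semicontinuous and bounded from below, so
\begin{equation}\label{e:contr}
J_P^\pi(\sigma)=\inf\{I(\mu):\mu^\pi=\sigma\}.
\end{equation}

The $\pi_k$-star of the root is a function of its $\pi_{k+1}$-star. By K\"onig's lemma, these stars together determine a locally finite marked tree. Hence a measure $\mu$ on trees is determined by $(\mu^{\pi_k})_k$. If $c=\sup_kJ_P^{\pi_k}(\mu^{\pi_k})$ is finite, the sets $\{\mu':I(\mu')\le c,\ (\mu')^{\pi_k}=\mu^{\pi_k}\}$ are compact, nonempty and decreasing. Their intersection is therefore $\{\mu\}$. Together with \eqref{e:contr}, this gives $I(\mu)=\sup_kJ_P^{\pi_k}(\mu^{\pi_k})$.

So $I$ does not depend on the subsequence, and the full sequence satisfies the large deviation principle, also in the original coarser topology. Finally, given any resolution $\pi$, repeat the argument with its cells made open and closed as well. Uniqueness of the rate function and \eqref{e:contr} give $J^\pi_P(\mu^\pi)\le I(\mu)$. Thus $I=I_P$. \qed

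\section{Large deviation principle for discrete marks}\label{s:disc}

We prove Proposition~\ref{p:disc}. Fix a regular sequence, $\pi$ and $\Phi$, and replace all marks by their cells. Since $\cT$ is finite,
\begin{equation}\label{e:w}
\sum_{a\text{ over }e}w_a\le Cp_e,\qquad\sum_{a\ni y}w_a\le C,\qquad\sum_{a\ni y,z}w_a\le C\kappa\quad(y\ne z).
\end{equation}
We replace $G(P)$ by the multigraph in which $e$ appears a Poisson number of times with mean $p_e$, with independent marks, and denote its law by $\bP$. The two models can be coupled to differ at each $e$ independently with probability at most $p_e^2$, and $\sum p_e^2=o(n)$. By \eqref{e:tail} and Lemma~\ref{l:prop}, this changes $\Lambda^\pi$ by $o(1)$.

Given stars $X=(X_i)_{i\in V}=(x_i,D_i)_{i\in V}$, attach $D_y=D_i(\ell)$ numbered \emph{stubs} to the port $y=(i,\ell)$. A \emph{matching} $M$ is a family of disjoint $r$-sets $f$ of stubs, each of whose ports form some $a(f)\in\A$, the \emph{kind} of $f$. It is \emph{perfect} if it covers all stubs.

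Given rates $\lambda_a(t)$, the \emph{greedy process} starts from the empty matching and adds each $r$-set of free stubs of kind $a$ at rate $\lambda_a(t)$. Let $R_y(t)$ be the number of free stubs at $y$. Given $X$, the density of a path $(M,(t_f)_{f\in M})$ on $[0,t_0]$, with respect to counting and Lebesgue measure, is
\begin{equation}\label{e:dens}
\prod_{f\in M}\lambda_{a(f)}(t_f)\ \exp\Big(-\int_0^{t_0}\sum_a\lambda_a(t)\prod_{y\in a}R_y(t)\dd t\Big).
\end{equation}

\subsection{The upper bound}

\emph{First step: bounded degrees.} By Lemma~\ref{l:small}, given $\eps$ and $M_0$ there is $\Delta$ such that, with probability at least $1-\ee^{-M_0n}$, we can make all degrees at most $\Delta$ by deleting at most $\eps n$ edges. This changes $U^\pi$ by at most $C\eps$. For any multigraph $G_0$, the total probability of the multigraphs obtained from it by adding at most $\eps n$ edges is at most
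\[
\bP(G_0)\sum_{j\le\eps n}\frac{|P|^j}{j!}\le\bP(G_0)\,\ee^{n\omega(\eps)}.
\]
So we may restrict the expectation in $\Lambda^\pi$ to maximal degree at most $\Delta$, at the price of $\omega(\eps)+o(1)$. The stars then lie in a finite set $\cS_\Delta$, and $U^\pi$ takes polynomially many values. It therefore suffices to show the following. If $\mathcal E=\{\text{all degrees}\le\Delta,\ U^\pi=\sigma\}$ has probability at least $\ee^{-M_0n}$, then, uniformly in $\sigma$,
\begin{equation}\label{e:goal}
nJ_P^\pi(\sigma)\le-\log\bP(\mathcal E)+o(n).
\end{equation}
Constants may now depend on $\Delta$ and $M_0$.

Label the multigraph canonically and number the incidences at each port uniformly at random. We obtain stars $X$ and a perfect matching $M$. If $M$ has $N_a$ elements of kind $a$, the multigraph has probability $\ee^{-|P|}\prod_i\nu_i(x_i)\prod_aw_a^{N_a}/N_a!$. It corresponds to $\prod_iD_i!/\prod_aN_a!$ equally likely matchings. Thus
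\begin{equation}\label{e:law}
\bP(X,M)=\ee^{-|P|}\prod_i\frac{\nu_i(x_i)}{D_i!}\prod_{f\in M}w_{a(f)}.
\end{equation}

\emph{Second step: decorrelation.} Work under $\bP(\cdot\,|\,\mathcal E)$. Let $\Pi$ contain each vertex independently with probability $\delta$. Let $\Gamma_e$ be the total variation distance between the law of $(X_i)_{i\in e}$ given $(\Pi,X_\Pi)$ and the product of its marginals. We claim that, for fixed $\delta$,
\begin{equation}\label{e:pin}
\E\sum_ep_e\Gamma_e=o(n).
\end{equation}
Fix $i$ with $d_i>0$, and let $Y$ equal $e\setminus\{i\}$ with probability $p_e/d_i$, independently of everything else. With respect to the law of $\Pi$, the law of $\Pi\cup Y$ has density
\[
S\mapsto\delta^{1-r}\sum_{e\ni i}\frac{p_e}{d_i}\mathbf 1_{\{e\setminus\{i\}\subset S\}}.
\]
Two independent copies of $Y$ meet with probability at most $r\kappa/d_i$, so this density has variance at most $\delta^{2-2r}r\kappa/d_i$. The function $S\mapsto H(X_i|X_S)$ takes values in $[0,\log|\cS_\Delta|]$. Consequently
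\[
\sum_{e\ni i}p_e\,\E\big[H(X_i|X_\Pi)-H(X_i|X_{\Pi\cup(e\setminus\{i\})})\big]\le C\delta^{1-r}\sqrt\kappa,
\]
where the expectation is over $\Pi$. The bracket is the conditional mutual information between $X_i$ and $X_{e\setminus\{i\}}$. By the chain rule, its sum over $i\in e$ bounds the average relative entropy between the two laws defining $\Gamma_e$. Pinsker's inequality and the Cauchy-Schwarz inequality now give \eqref{e:pin}.

Also $\E H(X_\Pi)\le C\delta n$. By Markov's inequality, we can fix $\Pi$ and a value of $X_\Pi$ such that the law $Q$ of $(X,M)$, conditioned on $\mathcal E$ and on this value, satisfies
\begin{equation}\label{e:Q}
H(Q|\bP)\le-\log\bP(\mathcal E)+C\delta n,\qquad\sum_ep_e\Gamma_e=o(n).
\end{equation}
From now on, expectations and entropies refer to $Q$. Let $\rho_i$ be the law of $X_i$ and $q_a=\E N_a$. This is a profile with $\bar\rho=\sigma$. By \eqref{e:law} and subadditivity of entropy,
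\begin{equation}\label{e:HQ}
H(Q|\bP)\ge A(\rho)+|P|-\sum_aq_a\log w_a-H(M|X).
\end{equation}

\emph{Third step: coding the matching.} Give the elements of $M$ independent uniform times in $[0,1]$, and let $R_y(t)$ count the stubs at $y$ not covered by time $t$. The relative entropy of this path with respect to \eqref{e:dens} is nonnegative. For any rates, this reads
\begin{equation}\label{e:code}
H(M|X)\le\sum_a\int_0^1\Big(\lambda_a(t)\,\E\prod_{y\in a}R_y(t)-q_a\log\lambda_a(t)\Big)\dd t.
\end{equation}
First take $\lambda_a=q_a$. Since $A(\rho)\ge-Cn$ and $\sum q_a\le\Delta n$, \eqref{e:HQ} gives $\sum q_a\log(q_a/w_a)\le Cn$. Call $a$ \emph{heavy} if $q_a>Kw_a$, and \emph{light} otherwise. As $q\log(q/w)\ge-w$,
\begin{equation}\label{e:heavy}
\sum_{a\text{ heavy}}q_a\le\frac{Cn}{\log K}.
\end{equation}
Now put $\tilde m_y=\max\{m_y,\delta\}$. Keep $\lambda_a=q_a$ for heavy $a$, and for light $a$ take
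\[
\lambda_a(t)=\frac{q_a}{(1-t+\delta)^r\prod_{y\in a}\tilde m_y}\le K\delta^{-2r}w_a.
\]
Given $(X,M)$, a set of $r$ stubs belonging to $r$ distinct elements of $M$ is free at time $t$ with probability $(1-t)^r$. Every other $r$-set contains two stubs of one element of $M$. By \eqref{e:w}, the total rate of such sets of light kind is $O(n\kappa)=o(n)$. Moreover, $\E\prod_{y\in a}D_y\le\prod_{y\in a}m_y+\Delta^r\Gamma_e$ for $a$ over $e$. By \eqref{e:Q},
\[
\sum_{a\text{ light}}\int_0^1\lambda_a(t)\,\E\prod_{y\in a}R_y(t)\dd t\le\sum_{a\text{ light}}q_a+o(n).
\]
For the logarithmic terms we use
\[
\int_0^1\log(1-t+\delta)\dd t\le-1+\omega(\delta),\qquad m_y\log\tilde m_y\le m_y\log m_y+\delta.
\]
Inserting these bounds and \eqref{e:heavy} into \eqref{e:code} yields
\[
H(M|X)\le-\sum_aq_a(\log W_a+r-1)+n\omega(\delta)+\frac{C(\delta)n}{\log K}+o(n).
\]
By \eqref{e:HQ} and \eqref{e:B2}, $H(Q|\bP)$ is at least $nB_P(\rho,q)$ minus these three errors. Letting $n\to\infty$, then $K\to\infty$, then $\delta\to0$, we obtain \eqref{e:goal} from \eqref{e:Q}. \qed

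\subsection{The lower bound}

A \emph{partial profile} is defined like a profile, except that the $\rho_i$ are supported on partial stars. Its \emph{defect} is the $\bar\rho$-mass of the inconsistent stars. We define $B_P$ by \eqref{e:B} even when the balance condition fails, with $m_i$ the mean of $D$ under $\rho_i$.

\begin{lemma}\label{l:thin}
Let the $\rho_i$ be laws on partial stars, and suppose that $\sum_y|m_y-q_y|\le\eps n$ with $0<\eps<1/2$. There is a partial profile $(\rho',q')$, with $q'\le q$ and $\rho'$ obtained by randomly deleting labels, such that $m'_y\in\{0\}\cup[\eps,\infty)$ and
\[
\|\bar\rho-\bar\rho'\|\le C\eps,\qquad B_P(\rho',q')\le B_P(\rho,q)+C\eps\log(1/\eps).
\]
Here $C$ depends only on $r$, $\pi$ and $L$.
\end{lemma}

\begin{proof}
Lower the entries of $q$ until $q_y\le m_y$ for all $y$, removing mass at most $\eps n$. Then, while some port has $0<q_y<\eps$, set $q_a=0$ for all $a\ni y$. This removes at most $|\cT|\eps n$ more and defines $q'$. Keep each stub at $y$ independently with probability $q'_y/m_y$. The result is balanced, and at most $C\eps n$ stubs are deleted on average. This thinning maps $\Poi(m_i)$ to $\Poi(m_i')$, so the relative entropies in \eqref{e:B} do not increase. Finally,
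\[
\psi(q'_a,w_a)-\psi(q_a,w_a)=\int_{q'_a}^{q_a}\log\frac{w_a}{s}\dd s\le(q_a-q'_a)\log\frac1\eps+\eps w_a.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:lower}
For any sequence of partial profiles with bounded cost and defect at most $\beta$,
\[
\Lambda^\pi(P_n,\Phi)\ge\Phi(\bar\rho)-B_{P_n}(\rho,q)-\omega(\beta)-o(1),
\]
where $\omega$ depends only on $r$, $\pi$ and $\Phi$.
\end{proposition}

The profile without edges has cost $|P|/n\le L$, so nearly optimal profiles have bounded cost. The case $\beta=0$ therefore completes the proof of Proposition~\ref{p:disc}.

\begin{proof}
\emph{First step: simplifying the profile.} Bounded cost implies that
\[
\sum_iH(\rho_i|\zeta_i)\le Cn,\qquad\sum_a\big(\psi(q_a,w_a)+w_a\big)\le Cn,
\]
where $\zeta_i=\nu_i\otimes\Poi(m_i)$. Fix $\eps$. For $K$ large, replacing $q_a$ by $\min\{q_a,Kw_a\}$ removes mass at most $\eps n/r$ and does not increase the cost. After applying Lemma~\ref{l:thin}, we may assume that $q\le Kw$, and hence that $m_y\le CK$.

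Let $T$ be the map that replaces $D$ by $0$ when $|D|>\Delta$. Uniformly in $i$, we have $T\zeta_i\le(1+o_\Delta(1))\zeta_i$ as $\Delta\to\infty$. So $H(T\rho_i|\zeta_i)\le H(\rho_i|\zeta_i)+o_\Delta(1)$, and replacing the Poisson parameters by the means of $T\rho_i$ only lowers the left side. The entropy inequality gives
\[
\lambda\,\E_{\rho_i}\big[|D|\mathbf 1_{\{|D|>\Delta\}}\big]\le H(\rho_i|\zeta_i)+\log\E_{\zeta_i}\exp\big(\lambda|D|\mathbf 1_{\{|D|>\Delta\}}\big).
\]
Taking $\lambda$ and then $\Delta$ large, $T$ deletes at most $\eps n$ stubs on average. We apply Lemma~\ref{l:thin} again. At the price of $\omega(\eps)$ in $\bar\rho$, the defect and the cost, we may thus assume
\begin{equation}\label{e:tame}
|D|\le\Delta,\qquad q\le Kw,\qquad m_y\in\{0\}\cup[\eps,\Delta].
\end{equation}
Ports with $m_y=0$ and kinds with $q_a=0$ are ignored from now on.

\emph{Second step: the greedy process.} Sample the $X_i$ independently with laws $\rho_i$. Run the greedy process with $\lambda_a(t)=W_a(1-t)^{-r}$ up to time $t_0=1-\gamma$. In this step constants may depend on $\eps,K,\Delta$ and $\gamma$. Put
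\[
u_y(t)=\frac{R_y(t)}{m_y(1-t)}\le C,\qquad u_Y=\prod_{y\in Y}u_y,\qquad S_y=\sum_{a\ni y}q_a(u_{a\setminus\{y\}}-1).
\]
An element of kind $a$ is added at rate $q_au_a$, so $R_y$ decreases at rate $u_y(m_y+S_y)$. Hence, for $Y$ contained in a labeled edge, the drift of $u_Y$ is
\begin{equation}\label{e:drift}
-\sum_{y\in Y}\frac{u_YS_y}{m_y(1-t)}+O(\kappa).
\end{equation}
The error accounts for kinds containing two ports of $Y$, and is bounded using \eqref{e:w}.

By independence, $\E u_Y(0)=1$. The variables $u_{a\setminus\{y\}}(0)$ and $u_{a'\setminus\{y\}}(0)$ are independent unless they involve a common vertex. So $S_y(0)$ has mean zero and variance $O(\kappa)$. Write $q_{yz}=\sum_{a\ni y,z}q_a\le C\kappa$. Adding an element of kind $b$ changes $S_y$ by at most $C\sum_{z\in b\setminus\{y\}}q_{yz}$. The predictable quadratic variation of the martingale part of $S_y$ therefore grows at rate at most
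\[
C\sum_bq_b\Big(\sum_{z\in b\setminus\{y\}}q_{yz}\Big)^2\le C\kappa\sum_{z\neq y}m_zq_{yz}\le C\kappa.
\]
By \eqref{e:drift}, the function $s(t)=\max_y\E|S_y(t)|$ satisfies $s(t)\le C\sqrt\kappa+C\int_0^ts$. Gronwall's lemma gives $s(t)\le C\sqrt\kappa$. Using \eqref{e:drift} once more, we conclude that, uniformly in $Y$ and $t\le t_0$,
\begin{equation}\label{e:u}
\E u_Y(t)=1+O(\sqrt\kappa).
\end{equation}
In particular, the number $N_a$ of elements of kind $a$ at time $t_0$ has mean $q_a(t_0+o(1))$. For large $n$, the expected number of stubs left free is at most $2\gamma\Delta n$.

\emph{Third step: the entropy.} Let $G$ be the marked multigraph produced, with labels forgotten, and let $Q$ be its law. The labeling given by $M$ satisfies the hypotheses of Lemma~\ref{l:prop}, with $\E|Z|\le\beta'n$ and $\beta'=\beta+2\gamma\Delta$. The empirical measure of the $X_i$ is within $o(1)$ of $\bar\rho$ in mean, so
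\begin{equation}\label{e:stat}
\E\|U^\pi(G)-\bar\rho\|\le C(k,r)\beta'+o(1).
\end{equation}
Given $G$, the pair $(X,N)$ is determined by $Z$, at most $k|Z|$ labels, and the numbers of free stubs at the ports. Thus $H(X,N|G)\le n\omega(\beta')$, with $\omega$ depending only on $r$ and $\pi$. At most $\prod_iD_i!$ matchings correspond to a given $(X,N)$. Therefore
\[
H(G)\ge\sum_i\big(H(\rho_i)-\E\log D_i!\big)+H(M|X)-n\omega(\beta').
\]
Given $(X,M)$, the times lie in a unit cube and have nonpositive differential entropy. So $H(M|X)$ is at least the expectation of minus the logarithm of \eqref{e:dens}, that is,
\[
H(M|X)\ge-\sum_a\E N_a\log W_a+\sum_aq_a\int_0^{t_0}\big(1+r\log(1-t)\big)\E u_a(t)\dd t.
\]
Each $r$-set $e$ receives edges at rate $O(p_e)$, so the expected number of pairs of parallel edges is $o(n)$. Since $\log j!\le\binom j2$,
\[
-\E\log\bP(G)=|P|-\sum_i\E\log\nu_i(x_i)-\sum_a\E N_a\log w_a+o(n).
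\]
By \eqref{e:tame}, $\sum_aq_a|\log(W_a/w_a)|\le Cn$, with $C$ independent of $\gamma$. Combining the last three displays with \eqref{e:u} and \eqref{e:B2}, we find
\[
H(Q|\bP)\le nB_P(\rho,q)+n\omega(\beta')+Cn\gamma\log(1/\gamma)+o(n).
\]
Finally, $\Lambda^\pi(P,\Phi)\ge\E_Q\Phi(U^\pi(G))-H(Q|\bP)/n-o(1)$. Use \eqref{e:stat} and let $n\to\infty$, then $\gamma\to0$, then $\eps\to0$.
\end{proof}

\section{Applications}

In this section the marks are i.i.d.

\subsection{Stability in the cut norm}

\begin{proposition}\label{p:cut}
Let $r=2$. Two admissible sequences with uniformly integrable expected degrees and $\|P_n-P_n'\|_\square\to0$ are equivalent.
\end{proposition}

\begin{proof}
We check \eqref{e:equiv}. In both arrays, delete the edges meeting $\{i:d_i>L\text{ or }d'_i>L\}$, and then the entries above a threshold tending slowly to zero. The cut distance still tends to zero. By uniform integrability and Lemma~\ref{l:del}, the effect on $\Lambda^\pi$ vanishes as $L\to\infty$. So we may assume that both sequences are regular.

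Let $(\rho,q)$ be a nearly optimal profile for $P_n$ in Proposition~\ref{p:disc}. For $\lambda>0$, let $\tilde q\geq0$ minimize
\[
\sum_a\psi(\tilde q_a,w_a)+\lambda\sum_y|\tilde q_y-m_y|.
\]
Comparison with $q$ gives $B_{P_n}(\rho,\tilde q)\le B_{P_n}(\rho,q)$ and $\sum_y|\tilde q_y-m_y|\le Cn/\lambda$. The derivative of $\psi$ at zero is $-\infty$, so the minimizer is interior. The first-order conditions give $\tilde q_a=w_a\exp(\sum_{y\in a}b_y)$ with $|b_y|\le\lambda$.

Put $q'_a=w'_a\exp(\sum_{y\in a}b_y)$. Each of the quantities
\[
\sum_y|q'_y-\tilde q_y|,\qquad\sum_a\psi(q'_a,w'_a)-\sum_a\psi(\tilde q_a,w_a),\qquad|P_n'|-|P_n|
\]
is a sum of boundedly many terms $\sum_{i,j}(p'_{ij}-p_{ij})f(i)g(j)$ with bounded $f$ and $g$. Hence each is $o(n)$. Apply Lemma~\ref{l:thin} to $(\rho,q')$ and then Proposition~\ref{p:lower}. This gives
\[
\Lambda^\pi(P'_n,\Phi)\ge\Lambda^\pi(P_n,\Phi)-\omega(1/\lambda)-o(1).
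\]
Let $\lambda\to\infty$ and exchange the two sequences.
\end{proof}

\begin{lemma}\label{l:adm}
Let $r=2$. Suppose that for each $\eps$ there is $M$ such that, for large $n$, $P_n$ is within $\eps$ in cut norm of a matrix with entries in $[0,M/n]$. Then $(P_n)$ is admissible and its expected degrees are uniformly integrable.
\end{lemma}

\begin{proof}
We have $\sum_{i\in S}d_i\le\eps n+M|S|$ for every $S$, which gives uniform integrability and \eqref{T}. Khintchine's inequality shows that $\sum_i(\sum_jA_{ij}^2)^{1/2}\le Cn\|A\|_\square$ for every matrix $A$. Hence
\[
\sum_{i,j}(p^L_{ij})^2\le\sqrt L\sum_i\Big(\sum_jp_{ij}^2\Big)^{1/2}\le\sqrt L\,(C\eps n+M\sqrt n),
\]
which gives \eqref{D}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}

In each case we show that the sequence is admissible and that $\Lambda(\cdot,F)$ converges for every bounded Lipschitz $F$. We use that $I_{P'}\le I_P$ for covers and $I_{P^{(N)}}=I_P$, by Lemma~\ref{l:cover}.

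(i) Truncating the kernel and averaging it over squares shows that Lemma~\ref{l:adm} applies. The cut distance between two weighted graphs is the limit of the cut norm distances between optimally relabeled blow-ups of common size \cite[Section 8.1]{lovasz}. So any two subsequences have relabeled blow-ups that satisfy the hypotheses of Proposition~\ref{p:cut}. By Theorem~\ref{t:main}, each subsequence is equivalent to its blow-ups. Thus $\Lambda(P_n,F)$ is a Cauchy sequence.

(ii) The sequence is regular. Fix $m\geq d$, let $m'\to\infty$ and put $s=\lfloor m'/m\rfloor$. Let $\tilde P_{m'}$ give probability $d/(sm)$ to the edges of $\{0,1\}^{m'}$ in the first $sm$ directions, and zero to the others. Split these directions into $m$ blocks of size $s$ and sum the coordinates of each block modulo two. This map shows that $\tilde P_{m'}$ covers $P_m$. The total difference between $\tilde P_{m'}$ and $P_{m'}$ is $O(2^{m'}m/m')$, so they are equivalent. By Theorem~\ref{t:main},
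\[
\liminf_{m'\to\infty}\Lambda(P_{m'},F)\ge\sup(F-I_{P_m})\qquad\text{for every }m\geq d.
\]
Together with \eqref{e:main}, this gives $\Lambda(P_m,F)\to\sup(F-\inf_mI_{P_m})$, which also identifies the rate function.

(iii) The arrays $P_m$ are regular, since $d_i\le c$ and $p_{ij}\le c/m$. Choose $m\to\infty$ along which $\Lambda(P_m,F)$ tends to its upper limit. Choose $m'$, with $m'/m\to\infty$, along which it tends to its lower limit. Take $m$ disjoint classes of size $s=\lfloor m'/m\rfloor$ in $[m']$, and call a set transversal if its points lie in distinct classes. Let $\tilde P$ have the transversal $(r-1)$-sets as vertices, and give probability $c/(sm)$ to the boundary of each transversal $r$-set. Then $\tilde P$ covers $P_m$.

All but a proportion $O(1/m+m/m')$ of the $(r-1)$-subsets of $[m']$ are transversal. Adding the others as isolated vertices changes $\Lambda(\tilde P,F)$ by $o(1)$, and gives an array whose total difference from $P_{m'}$ is $o(n)$. By Theorem~\ref{t:main},
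\[
\Lambda(P_{m'},F)=\Lambda(\tilde P,F)+o(1)\ge\Lambda(P_m,F)-o(1).
\]
So the upper and lower limits agree. \qed

\subsection{Proof of Theorem~\ref{t:univ}}

If $\|P_n-d/n\|_\square\to0$, then Lemma~\ref{l:adm} and Proposition~\ref{p:cut} show that $(P_n)$ is equivalent to the Erd\H{o}s-R\'enyi sequence. It therefore satisfies the same large deviation principle.

Conversely, suppose that the two large deviation principles agree. Let $G$ and $G'$ be $G(P_n)$ and $G(n,d/n)$, in either order. For a closed set $\mathcal C$ contained in an open set $\mathcal O$,
\begin{equation}\label{e:comp}
\limsup_n\frac1n\log\P(U(G)\in\mathcal C)\le\liminf_n\frac1n\log\P(U(G')\in\mathcal O).
\end{equation}

\emph{First step: admissibility.} By \eqref{e:finner}, the proportion of vertices of each given degree in $G(n,d/n)$ is exponentially concentrated. By \eqref{e:comp}, the degree of a uniform vertex of $G(P_n)$ then converges in law to a Poisson variable of mean $d$. The means also converge, so these degrees are uniformly integrable. By Jensen's inequality, so are the $d_i$.

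The graph $G(n,d/n)$ is empty with probability $\ee^{-dn/2+o(n)}$. On the other hand, a union bound over the exceptional set and uniform integrability show that $G(P_n)$ has more than $(1-\eps)n$ isolated vertices with probability at most
\[
\exp\Big(-\sum_e\big(p_e+p_e^2/2\big)+n\omega(\eps)+o(n)\Big).
\]
Hence \eqref{e:comp} gives $\sum p_e^2=o(n)$, and $(P_n)$ is admissible. Deleting entries of total mass $o(n)$, we may assume that $\max p_e\to0$.

\emph{Second step: a dense pair.} Write $P(A,B)=\sum_{i\in A,j\in B}p_{ij}$ and
\[
\operatorname{disc}(A,B)=P(A,B)-d|A||B|/n.
\]
Suppose that $|\operatorname{disc}(S,S')|\ge cn$ along a subsequence. Since $\operatorname{disc}(V,V)=o(n)$, some pair of atoms of the partition generated by $S$ and $S'$ has positive discrepancy of order $n$. If the two atoms coincide, splitting the atom at random retains a quarter of this discrepancy on average, up to $O(1)$. So there are $\eta>0$ and disjoint sets with discrepancy at least $2\eta n$.

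Choose $L$ with $\sum_id_i\mathbf 1_{\{d_i>L\}}\le\eta n/2$. Among disjoint sets $A,B$ of vertices with $d_i\le L$, maximize $P(A,B)-(d+\eta)|A||B|/n$. The maximum is at least $\eta n$, so $|A|,|B|\ge\eta n/L$. By maximality,
\[
P(\{j\},A)\ge d\eta/L=:4s\qquad\text{for all }j\in B.
\]
Keep each vertex of $B$ independently with probability $s/(2L)$. Since $\max p_e\to0$, Chebyshev's inequality provides an outcome $B'$ such that $P(\{i\},B')\le s$ for all but $o(n)$ vertices $i\in A$ and, along a further subsequence,
\[
\frac{|A|}n\to\alpha>0,\qquad\frac{|B'|}n\to\beta>0,\qquad\frac{P(A,B')}n\to\gamma>d\alpha\beta.
\]

\emph{Third step: a local event.} For large fixed $K$, let $Q$ be the law of the graph with edge probabilities $Kp_{ij}$ between $A$ and $B'$, and zero elsewhere. Its relative entropy with respect to $G(P_n)$ is
\[
n\big(\gamma K\log K-\gamma K+d/2+o(1)\big).
\]
Call a vertex \emph{low} if its degree is in $[1,2sK]$, and \emph{high} if its degree exceeds $2sK$. Under $Q$, almost all vertices of $A$ have expected degree at most $sK$, and all vertices of $B'$ have expected degree at least $4sK$. By Chernoff's bound, the expected sum of $1+\deg v$ over the high vertices of $A$ and the vertices of $B'$ that are not high is at most $\ee^{-c'K}n+o(n)$, for some $c'>0$.

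Thus, for $K$ and then $n$ large, the following event has $Q$-probability at least $1-K^{-2}$: there are at most $(\alpha+1/K)n$ low vertices, at most $(\beta+1/K)n$ high vertices, and at least $(\gamma K-1)n$ edges between low and high vertices. Counting edges at their low endpoints, these are conditions on bounded local statistics, so they define a closed set $\mathcal C$. The entropy inequality gives
\[
\liminf_n\frac1n\log\P\big(U(G(P_n))\in\mathcal C\big)\ge-\gamma K\log K+\gamma K-O(1),
\]
with $O(1)$ uniform in $K$.

Let $\mathcal O\supset\mathcal C$ be defined by strict inequalities with $\alpha'=\alpha+2/K$, $\beta'=\beta+2/K$ and $y=\gamma K-2$. A union bound over the $3^n$ choices of low and high vertices, with \eqref{e:tail}, gives
\begin{align*}
\frac1n\log\P\big(U(G(n,d/n))\in\mathcal O\big)&\le\log3-y\log\frac{y}{\ee d\alpha'\beta'}\\
&=-\gamma K\log K+\gamma K-\gamma K\log\frac{\gamma}{d\alpha\beta}+O(\log K).
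\end{align*}
Since $\gamma>d\alpha\beta$, these two estimates contradict \eqref{e:comp} for large $K$. \qed

\appendix
\section{Additional lemmas}

We use two standard inequalities. If $Y$ is a sum of independent Bernoulli or Poisson variables and $\E Y\le\eta n$, then
\begin{equation}\label{e:tail}
\P(Y\ge\delta n)\le(\ee\eta/\delta)^{\delta n}.
\end{equation}
If $Y_i\in[0,1]$ depends only on the edges containing $i$, then each edge affects at most $r$ of the $Y_i$. Finner's inequality \cite{finner} and Hoeffding's lemma give, for real $\lambda$,
\begin{equation}\label{e:finner}
\E\,\ee^{\lambda\sum_iY_i}\le\prod_i\big(\E\,\ee^{r\lambda Y_i}\big)^{1/r}\le\exp\Big(\lambda\sum_i\E Y_i+\frac{r\lambda^2n}8\Big).
\end{equation}

\begin{lemma}\label{l:small}
Suppose that $d_i\le L$ for all $i$, and consider $G(P)$ or its Poisson version. Given $\eps,M>0$, there are $\delta\in(0,\eps)$ and $\Delta$, depending only on $\eps,M,L,r$, such that the following holds with probability at least $1-\ee^{-Mn}$. Every set of at most $\delta n$ vertices meets at most $\eps n$ edges, and at most $\delta n$ vertices have degree larger than $\Delta$.
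\end{lemma}

\begin{proof}
The number of edges meeting a fixed set of that size has mean at most $L\delta n$. Apply \eqref{e:tail} and a union bound over at most $2^n$ sets, with $\delta$ small. By \eqref{e:tail} again, there are at most $Cn$ edges in total, so at most $rCn/\Delta$ vertices have degree larger than $\Delta$.
\end{proof}

\begin{lemma}\label{l:del}
Let $\hat P\le P$ with $\eta(P,\hat P)\le\eta$. Couple $G(\hat P)\subset G(P)$ independently over edges, and let $Z$ be the set of vertices covered by the extra edges. For every $\delta>0$,
\[
\P\big(|Z|>(\eta+r\delta)n\big)\le(\ee\eta/\delta)^{\delta n}.
\]
Consequently $|\Lambda^\pi(P,\Phi)-\Lambda^\pi(\hat P,\Phi)|\le\omega(\eta)+o(1)$, where $\omega$ depends only on $r$, $\pi$ and $\Phi$.
\end{lemma}

\begin{proof}
At most $\eta n$ vertices have $d_i-\hat d_i>1$. The expected number of extra edges containing one of the other vertices is at most $\eta n$, so \eqref{e:tail} gives the first claim. For the second, let $\delta\to0$ with $\eta$ so slowly that $\delta\log(\delta/\ee\eta)>2\sup|\Phi|$, and use Lemma~\ref{l:prop}.
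\end{proof}

\end{document}
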